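# The faces of the SONC cone: classification, exposedness and singularity degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dressler, Liao and Roshchina determined which extreme rays of the cone of sums of nonnegative circuit (SONC) polynomials are exposed, and asked for an extension to arbitrary faces. For every finite ground set we classify all faces, decide which are exposed, and compute the exact number of facial reduction steps needed to reach each one. For polynomials of degree at most $2d\ge4$ in $n$ variables, the largest such number has order $\binom{n+d}{d}$, uniformly in $n$ and $d$.

## 1. Introduction

The SONC cone was introduced by Iliman and de Wolff [IdW], building on Reznick's agiforms [Re]. The following is known about its faces.

- Katthän, Naumann and Theobald [KNT] determined its extreme rays and described its dual cone.
- Dressler [Dr] studied the exposed faces defined by vanishing on a finite set, obtaining dimension bounds and low-dimensional descriptions.
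- Forsgård and de Wolff [FdW], working with exponential sums, covered its boundary by coordinate hyperplanes and sets indexed by regular subdivisions of the Newton polytope.

To our knowledge, the best previous result on exposedness is the following.

**Theorem (Dressler–Liao–Roshchina [DLR]).** *An extreme ray of the SONC cone is not exposed if and only if it is spanned by a monomial $x^\alpha$, where $\alpha$ is a vertex of a circuit with even inner point.*

In [DLR, §5] the authors ask for a description of the exposed faces of all dimensions, and whether a similar combinatorial criterion exists. We answer both questions, and also treat the non-exposed faces.

- Theorem A lists all faces, with their dimensions and inclusions.
- Theorem B decides exposedness for every face. There are exactly two obstructions. The first extends that of [DLR]. The second never occurs for rays and depends on the coefficients, so no criterion in terms of supports alone exists.
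- Theorem C gives the exact singularity degree of every face.
- Theorem D determines the largest singularity degree in the full cone up to an absolute constant factor, and asymptotically when $n$ is fixed.

Theorems A–C also hold for the SAGE cone of [CS], with real exponents.

## 2. Definitions and results

### The cone

Let $A=E\sqcup O\subset\mathbb R^n$ be finite. Call the points of $E$ *even* and those of $O$ *odd*. For polynomials, $A\subset\mathbb N^n$ and $E=A\cap2\mathbb N^n$. For the SAGE cone, $O=\emptyset$. Odd points outside $\operatorname{conv}E$ occur in no member of the cone, so we assume $O\subset\operatorname{conv}E$.

We identify polynomials with vectors in $\mathbb R^A$ and write $x^\alpha$ for the unit vectors. Vectors indexed by a subset of $A$ are extended by zero. Products and quotients of vectors are taken coordinatewise, $1_U$ is the indicator vector of $U$, and $\oplus$ denotes a sum of cones with disjoint supports.

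A *circuit* $c=(S,\beta)$ consists of an affinely independent set $S\subset E$ of at least two *vertices* and an *inner point* $\beta\in A\cap\operatorname{relint}\operatorname{conv}S$. We also regard $c$ as the set $S\cup\{\beta\}$. Let $(\lambda_\alpha)_{\alpha\in S}$ be the barycentric coordinates of $\beta$, and write $v^\lambda=\prod_{\alpha\in S}v_\alpha^{\lambda_\alpha}$. Put
$$K_c=\Big\{f\in\mathbb R^{c}: f_\alpha\ge0\ (\alpha\in S),\ |f_\beta|\le\prod_{\alpha\in S}(f_\alpha/\lambda_\alpha)^{\lambda_\alpha}\Big\},\qquad C=\mathbb R_+^E+\sum_cK_c .$$
A circuit polynomial is nonnegative exactly when it lies in $K_c$ or is a sum of monomial squares [IdW, Theorem 3.8]. Thus $C$ is the SONC cone on $A$.

For $X\subset E$ let $\overline X=A\cap\operatorname{conv}X$. Call $X$ *closed* if $\overline X\cap E=X$. In that case $C_X\subset C$ denotes the cone of the ground set $\overline X$, with $C_\emptyset=\{0\}$.

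A face of a convex cone $K$ is *exposed* if it equals $K\cap v^\perp$ for some $v\in K^*$. The *singularity degree* $\operatorname{sd}(F)$ of a face $F$ of $C$ is the least length $m$ of a chain $C=G_0\supset\dots\supset G_m=F$ in which each $G_{i+1}$ is an exposed face of $G_i$ [WW]. So $F$ is exposed if and only if $\operatorname{sd}(F)\le1$.

### Data

For $h\in\mathbb R^A$ put $\delta_c(h)=\sum_{\alpha\in S}\lambda_\alpha h_\alpha-h_\beta$. Call $h$ *convex* if $\delta_c(h)\ge0$ for every circuit $c$.

A *pattern* is a set $\Gamma=\{c:\delta_c(\phi)=0\}$ with $\phi$ convex. Patterns record the circuits lying in the cells of a regular subdivision; compare [FdW]. The empty set is a pattern, given by $\phi_\alpha=\|\alpha\|^2$.

A *weight* is a vector $u\in(\mathbb R\setminus\{0\})^A$ that is positive on $E$ and has $\log|u|$ convex.

For $v\in\mathbb R^A$ nonnegative on $E$, let $T(v)$ be the set of circuits with $|v_\beta|=v^\lambda>0$. For $c\in T(v)$ and $\Sigma\subset T(v)$ put
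$$g_c^v=\sum_{\alpha\in S}\frac{\lambda_\alpha}{v_\alpha}x^\alpha-\frac1{v_\beta}x^\beta\in K_c,\qquad R_v(\Sigma)=\operatorname{cone}\{g_c^v:c\in\Sigma\}.$$
For every $\psi\in\mathbb R^A$ we have
$$\langle v\psi,g_c^v\rangle=\delta_c(\psi).\tag{1}$$

A *datum* $(M,\Gamma,u)$ consists of a closed set $M\subset E$, a pattern $\Gamma$ whose circuits are disjoint from $\overline M$, and a weight $u$ with $\Gamma\subset T(u)$. It defines
$$F(M,\Gamma,u)=C_M\oplus R_u(\Gamma),\qquad N=(E\setminus M)\cup\bigcup_{c\in\Gamma}c .$$
Thus $N$ consists of the points outside $\overline M$ that are even or occur in some member of $F(M,\Gamma,u)$.

The *components* of the datum are the classes of the equivalence relation on $A$ generated by lying in a common circuit of $\Gamma$.

A *trap* is a nonempty set $\Delta\subset T(u)\setminus\Gamma$ of circuits contained in $N$ such that every vertex of a circuit of $\Delta$ lies in the same component as the inner point of some circuit of $\Delta$.

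### Peeling

Put $X_0=E$. Given $X_i$, let $W_i$ be the smallest subset of $\overline{X_i}$ that contains $M$ and obeys these two rules for all circuits $(S,\beta)\subset\overline{X_i}$:

- **(P1)** If $S\cap W_i\ne\emptyset$, then $\beta\in W_i$.
- **(P2)** If $(S,\beta)\in\Gamma$ and $\beta\in W_i$, then $S\subset W_i$.

Put $X_{i+1}=W_i\cap E$, and define the *layer* $N_i=N\cap(\overline{X_i}\setminus W_i)$. Let $k$ be the first index with $X_{k+1}=X_k$. The datum is *peelable* if $X_k=M$. This procedure does not involve $u$.

### Results

**Theorem A (all faces).** *The faces of $C$ are exactly the cones $F=F(M,\Gamma,u)$ of peelable data. The face determines $M$ and $\Gamma$, and*
$$\dim F=|\overline M|+\operatorname{rank}\{\delta_c:c\in\Gamma\}.$$
*A face $F(M',\Gamma',u')$ is contained in $F$ if and only if $M'\subset M$ and every $c\in\Gamma'$ either lies in $\overline M$, or belongs to $\Gamma$ and has $u'/u$ constant on it.*

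**Theorem B (exposed faces).** *A face $F(M,\Gamma,u)$ is not exposed if and only if at least one of the following holds:*

*(i) there is a circuit $(S,\beta)$ with $S\cap M\ne\emptyset$ and $\beta\in N$;*

*(ii) there is a trap.*

**Theorem C (singularity degree).** *Let $F=F(M,\Gamma,u)\ne C$ be a face. Then $\operatorname{sd}(F)=k+1$ if some trap has all its circuits in the last layer $N_{k-1}$, and $\operatorname{sd}(F)=k$ otherwise.*

**Theorem D (the full cone).** *Let $A=\{\alpha\in\mathbb N^n:|\alpha|\le2d\}$, where $n,d\ge1$ and $|\alpha|=\sum_i\alpha_i$. Let $D=\binom{n+d}{d}$, and let $\sigma(n,d)$ be the largest singularity degree of a face.*

*(a) The ray $\mathbb R_+x^{2p}$ has singularity degree $\max\{d-|p|,p_1,\dots,p_n\}$.*

*(b) We have $\sigma(n,1)=1$, and for $d\ge2$,*
$$\max\Big\{\frac d{n+d},\frac1{21}\Big\}\,D\ \le\ \sigma(n,d)\ \le\ D-1 .$$
*In particular $\sigma(1,d)=d$, and $\sigma(n,d)\sim d^n/n!$ for fixed $n$ as $d\to\infty$.*

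We use the following standard facts. A face of a face is a face. The faces of a direct sum are the direct sums of faces. Faces of polyhedral cones are exposed. Every proper face of a convex cone lies in a proper exposed face, so $\operatorname{sd}(F)$ is finite.

By Carathéodory's theorem, every point of $\overline X\setminus X$ is the inner point of a circuit with vertices in $X$.

## 3. Four lemmas

The description of the dual cone in Lemma 1 is known [KNT, Theorem 3.5]. We include the proof because we need its equality case.

**Lemma 1.** *Let $X$ be closed and $v\in\mathbb R^{\overline X}$. Then $v\in C_X^*$ if and only if $v\ge0$ on $X$ and $|v_\beta|\le v^\lambda$ for every circuit in $\overline X$. In that case $Z=\{\alpha\in X:v_\alpha=0\}$ is closed, $v$ vanishes on $\overline Z$, and*
$$C_X\cap v^\perp=C_Z\oplus R_v(T(v)).$$

*Proof.* Nonnegativity on $X$ is clearly necessary, so assume it. For $f\in K_c$, the AM–GM inequality gives
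$$\sum_{\alpha\in S}v_\alpha f_\alpha\ \ge\ \prod_{\alpha\in S}(v_\alpha f_\alpha/\lambda_\alpha)^{\lambda_\alpha}\ \ge\ v^\lambda|f_\beta|.\tag{2}$$
This proves sufficiency. For necessity, test $v$ on $f_\alpha=\lambda_\alpha/(v_\alpha+\varepsilon)$ and $f_\beta=\pm\prod_{\alpha\in S}(v_\alpha+\varepsilon)^{-\lambda_\alpha}$, and let $\varepsilon\downarrow0$.

Let $v\in C_X^*$. The inequalities and Carathéodory's theorem show that $v=0$ on $\overline Z$, so $Z$ is closed. The cone $C_X\cap v^\perp$ is the sum of $\mathbb R_+^Z$ and the cones $K_c\cap v^\perp$ for $c\subset\overline X$. Let $0\ne f\in K_c\cap v^\perp$.

- If $S\subset Z$, then $f\in C_Z$.
- If $S$ meets both $Z$ and $X\setminus Z$, then $v_\beta=0$. Hence $f$ vanishes on $S\setminus Z$, so $f_\beta=0$ and $f\in\mathbb R_+^Z$.
- If $S\cap Z=\emptyset$, the left side of (2) is positive and equals $-v_\beta f_\beta\le v^\lambda|f_\beta|$. So equality holds throughout. Thus $c\in T(v)$, the numbers $v_\alpha f_\alpha/\lambda_\alpha$ have a common value $t>0$, and $f=tg_c^v$.

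This proves one inclusion, and the other is immediate. The circuits of $T(v)$ lie in the support of $v$, so the sum is direct. ∎

**Lemma 2.** *Let $u$ be a weight, $X$ a closed set, and $c\in T(u)$ a circuit in $\overline X$. If $v\in C_X^*$ and $\langle v,g_c^u\rangle=0$, then $v/u$ is a nonnegative constant on $c$.*

*Proof.* Put $t=v/u$. By Lemma 1, $\sum_{\alpha\in S}\lambda_\alpha t_\alpha=t_\beta\le t^\lambda$. Apply the equality case of AM–GM. ∎

**Lemma 3.** *Let $F=F(M,\Gamma,u)$ for a datum $(M,\Gamma,u)$. For $\alpha\in E$, we have $x^\alpha\in F$ if and only if $\alpha\in M$. For a circuit $c$ disjoint from $\overline M$, the cone $F\cap K_c$ equals $\mathbb R_+g_c^u$ if $c\in\Gamma$, and $\{0\}$ otherwise.*

*Proof.* Let $\phi$ define $\Gamma$. An element of $F$ supported outside $\overline M$ lies in $R_u(\Gamma)$, so by (1) it is annihilated by both $u$ and $u\phi$. This excludes $x^\alpha$ for $\alpha\in E\setminus M$.

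Let $0\ne f\in F\cap K_c$. Since $u\in C^*$, the third case in the proof of Lemma 1 gives $c\in T(u)$ and $f=tg_c^u$ with $t>0$. Then $\delta_c(\phi)=0$ by (1), so $c\in\Gamma$. ∎

The next proof uses widely separated scales, like the graded partition of [DLR].

**Lemma 4.** *Fix a datum and a set $\Sigma\subset T(u)\setminus\Gamma$ of circuits contained in $N$. Then $\Sigma$ contains no trap if and only if some $\psi\in\mathbb R^A$, constant on each component, has $\delta_c(\psi)>0$ for all $c\in\Sigma$.*

*Proof.* Let $\Delta$ be a trap and let $\psi$ be constant on components. Choose $c=(S,\beta)\in\Delta$ with $\psi_\beta$ maximal. Then $\psi_\alpha\le\psi_\beta$ for all $\alpha\in S$, so $\delta_c(\psi)\le0$.

Conversely, suppose that $\Sigma$ contains no trap. We use induction on $|\Sigma|$, the empty case being trivial. Since $\Sigma$ is not a trap, some component $B$ contains a vertex of a circuit of $\Sigma$ and no inner point of any circuit of $\Sigma$. By induction, some $\psi'$ works for the circuits of $\Sigma$ disjoint from $B$. Every other circuit of $\Sigma$ has $\delta_c(1_B)>0$. Hence $\psi'+t1_B$ works for large $t$. ∎

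## 4. Every face comes from a datum

**Proposition 5.** *Every face $F$ of $C$ equals $F(M,\Gamma,u)$ for some datum.*

*Proof.* We use induction on $|E|$. If $F=C$, take $(E,\emptyset,1_A)$. This covers the case $E=\emptyset$.

Otherwise $F\subset C\cap v^\perp\ne C$ for some $v\in C^*$. By Lemma 1, $C\cap v^\perp=C_Z\oplus R_v(T(v))$ with $Z\subsetneq E$. Therefore $F=F'\oplus R$, where $F'$ is a face of $C_Z$ and $R$ is a face of $R_v(T(v))$. By induction, $F'=F(M,\Gamma',u')$ for a datum on the ground set $\overline Z$. Let $\phi'\in\mathbb R^{\overline Z}$ define $\Gamma'$.

*The polyhedral part.* Let $U$ be the support of $v$. The face $R$ is exposed in $R_v(T(v))$ by a functional that we may write as $v\psi$ with $\psi\in\mathbb R^U$. By (1), $\delta_c(\psi)\ge0$ for $c\in T(v)$, and
$$R=R_v(\Gamma''),\qquad\text{where }\Gamma''=\{c\in T(v):\delta_c(\psi)=0\}.$$
Put $\phi''=\log|v|+\varepsilon\psi$ on $U$. For small $\varepsilon>0$, every circuit $c\subset U$ has $\delta_c(\phi'')\ge0$, with equality exactly when $c\in\Gamma''$.

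*Gluing.* Given $h'\in\mathbb R^{\overline Z}$ and $h''\in\mathbb R^U$, define
$$h^{(t)}=\begin{cases}h''&\text{on }U,\\ h'-t&\text{on }\overline Z,\\ -2t&\text{elsewhere.}\end{cases}$$
For a circuit contained in $U$ or in $\overline Z$, the value $\delta_c(h^{(t)})$ equals $\delta_c(h'')$ or $\delta_c(h')$, respectively.

Let $c=(S,\beta)$ be any other circuit. Then $\beta\notin U$, because $\beta\in U$ forces $S\subset U$ by Lemma 1. Also $S\subset U\cup Z$. Put $\mu=\sum_{\alpha\in S\cap Z}\lambda_\alpha$. If $\beta\in\overline Z$, then $S\not\subset Z$, and the coefficient of $t$ in $\delta_c(h^{(t)})$ is $1-\mu>0$. Otherwise it is $2-\mu>0$. So $\delta_c(h^{(t)})>0$ for large $t$.

Gluing $\phi'$ and $\phi''$ shows that $\Gamma=\Gamma'\cup\Gamma''$ is a pattern. Gluing $\log|u'|$ and $\log|v|$ gives a weight $u$ that equals $e^{-t}u'$ on $\overline Z$ and $v$ on $U$. Then $(M,\Gamma,u)$ is a datum and $F=F(M,\Gamma,u)$. ∎

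## 5. Proofs of Theorems A, B and C

Fix a datum $(M,\Gamma,u)$ and a convex $\phi$ defining $\Gamma$. Put $F=F(M,\Gamma,u)$.

### Step 1: the layers

Carathéodory's theorem and (P1) give $\overline{X_{i+1}}\subset W_i$. Hence every $X_i$ is closed.

We claim that a circuit of $\Gamma$ meeting $W_i$ lies in $\overline{X_{i+1}}$. Such a circuit lies in $\overline{X_i}$: this is trivial for $i=0$, and otherwise follows by induction from $W_i\subset W_{i-1}$. By (P1) and (P2) its vertices lie in $W_i\cap E=X_{i+1}$, which proves the claim.

Consequently $N_i=N\cap(\overline{X_i}\setminus\overline{X_{i+1}})$. The layers are pairwise disjoint unions of components, and $N_i\cap E=X_i\setminus X_{i+1}$. If the datum is peelable, then $N_0,\dots,N_{k-1}$ partition $N$, and $N_k=\emptyset$.

Put $T_i=\{c\in T(u):c\subset N_i\}$ and $\Gamma_i=\Gamma\cap T_i$. By (P1),
$$\text{every circuit in }\overline{X_i}\text{ with inner point in }N_i\text{ is contained in }N_i.\tag{3}$$
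So Lemma 1 gives
$$u1_{N_i}\in C_{X_i}^*,\qquad C_{X_i}\cap(u1_{N_i})^\perp=C_{X_{i+1}}\oplus R_u(T_i).\tag{4}$$

### Step 2: a lower bound

Let $C=G_0\supset\dots\supset G_m=F$ be any chain in which each cone is an exposed face of the preceding one. We claim that
$$C_{X_i}\subset G_i\qquad(0\le i\le m).\tag{5}$$
This holds for $i=0$. Assume it for some $i<m$. Take a functional exposing $G_{i+1}$ in $G_i$, and let $v$ be its restriction to $\mathbb R^{\overline{X_i}}$. Then $v\in C_{X_i}^*$, and $v$ vanishes on $F\cap C_{X_i}$.

The zero set of $v$ in $\overline{X_i}$ contains $M$. It obeys (P1) by Lemma 1 and (P2) by Lemma 2. Hence it contains $W_i\supset\overline{X_{i+1}}$, which proves (5) for $i+1$.

If $F$ is a face, such a chain exists. Then (5) and Lemma 3 give $X_m=M$. So the datum is peelable and $\operatorname{sd}(F)\ge k$.

### Step 3: an explicit chain

Suppose that the datum is peelable. Interpret sets with negative indices as empty, and put
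$$H_i=C_{X_i}\oplus R_u(T_{i-1})\oplus R_u\Big(\bigcup_{j\le i-2}\Gamma_j\Big)\qquad(0\le i\le k+1).$$
Then $H_0=C$ and $H_{k+1}=F$. By (1), $u\phi1_{N_{i-1}}$ exposes $R_u(\Gamma_{i-1})$ in $R_u(T_{i-1})$. Together with (4), this shows that
$$u1_{N_i}+u\phi1_{N_{i-1}}$$
exposes $H_{i+1}$ in $H_i$. So $F$ is a face and $\operatorname{sd}(F)\le k+1$.

### Proof of Theorem A

The classification follows from Proposition 5 and Steps 2 and 3. Lemma 3 recovers $M$ and $\Gamma$ from $F$. The cone $C_M$ spans $\mathbb R^{\overline M}$ by Carathéodory's theorem, and multiplication by $u$ sends $g_c^u$ to the coefficient vector of $\delta_c$. This gives the dimension.

The inclusion criterion is clearly sufficient. Conversely, suppose $F(M',\Gamma',u')\subset F$. Lemma 3 gives $M'\subset M$.

Let $c\in\Gamma'$ with $c\not\subset\overline M$, and take the largest $i$ with $c\subset\overline{X_i}$. Some vertex of $c$ lies in $N_i$. The functional $u1_{N_i}\in C_{X_i}^*$ vanishes on $F$, and hence on $g_c^{u'}$. By Lemma 2, $u1_{N_i}/u'$ is constant on $c$, and it is positive at that vertex. So $c\subset N_i$, and $u'/u$ is constant on $c$. Finally, $c\in\Gamma$ by Lemma 3. ∎

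### Proof of Theorem C

Since $F\ne C$, we have $k\ge1$. Steps 2 and 3 give $k\le\operatorname{sd}(F)\le k+1$.

Suppose that no trap lies in $N_{k-1}$. Take $\psi$ from Lemma 4 for $\Sigma=T_{k-1}\setminus\Gamma$, and put $v=ue^{\varepsilon\psi}1_{N_{k-1}}$. For a circuit $c\subset N_{k-1}$,
$$\delta_c(\log|v|)=\delta_c(\log|u|)+\varepsilon\delta_c(\psi).$$
For small $\varepsilon>0$, this is zero if $c\in\Gamma$ and positive otherwise. For $c\in\Gamma_{k-1}$, the polynomial $g_c^v$ is a positive multiple of $g_c^u$. By (3) and Lemma 1, $v$ exposes $C_M\oplus R_u(\Gamma_{k-1})$ in $C_{X_{k-1}}$. Therefore $v+u\phi1_{N_{k-2}}$ exposes $F$ in $H_{k-1}$, and $\operatorname{sd}(F)=k$.

Now suppose that a trap $\Delta$ lies in $N_{k-1}$, and assume for a contradiction that $\operatorname{sd}(F)=k$. By (5), the last functional of a shortest chain restricts to some $v\in C_{X_{k-1}}^*$ with
$$C_{X_{k-1}}\cap v^\perp=C_{X_{k-1}}\cap F.$$
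By Lemma 3, $v>0$ on $X_{k-1}\setminus M$. Each component in $N_{k-1}$ contains such a point, so by Lemma 2, $v/u$ is a positive constant on each of these components.

Let $\psi=\log(v/u)$ on $N_{k-1}$, extended by zero. By Lemma 4, some $c\in\Delta$ has $\delta_c(\psi)\le0$. Since $c\in T(u)$, this says $|v_\beta|\ge v^\lambda>0$. By Lemma 1, $c\in T(v)$ and $g_c^v\in F$. Lemma 3 then gives $c\in\Gamma$, contrary to the definition of a trap. ∎

### Proof of Theorem B

If $F=C$, then $N=\emptyset$ and there is nothing to prove. Otherwise, by Theorem C, $F$ is exposed exactly when $k=1$ and no trap lies in $N_0=N$. So it suffices to show that $X_1=M$ if and only if (i) fails.

If (i) fails, then $A\setminus N$ contains $M$ and obeys (P1). It obeys (P2) because the inner points of $\Gamma$ lie in $N$. Hence $W_0\subset A\setminus N$ and $X_1=M$.

If (i) holds, then $W_0$ contains a point $\beta\in N$. If $\beta$ is even, it lies in $X_1\setminus M$. If $\beta$ is odd, it is the inner point of a circuit of $\Gamma$, whose vertices lie in $X_1\setminus M$ by (P2). ∎

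The proofs are constructive. When $F$ is exposed, $ue^{\varepsilon\psi}1_N$ is an exposing functional, with $\psi$ from Lemma 4 and $\varepsilon>0$ small.

## 6. Consequences and examples

**The faces $C_M$.** For every closed $M$, the cone $C_M$ is a face. Indeed, take $\Gamma=\emptyset$. If $X_i\ne M$, some vertex of $\operatorname{conv}X_i$ lies outside $M$, and (P1) never adds it to $W_i$. So the peeling ends at $M$. The weight $u_\alpha=e^{\|\alpha\|^2}$ has $T(u)=\emptyset$, so there are no traps and $\operatorname{sd}(C_M)=k$.

**The theorem of [DLR].** By the dimension formula, there are two kinds of extreme rays.

- If $M=\{\alpha\}$ and $\Gamma=\emptyset$, there is no trap and $N=E\setminus\{\alpha\}$. Condition (i) is then exactly the condition of [DLR].
- If $M=\emptyset$ and $\Gamma=\{c\}$, then (i) fails. After subtracting an affine function, $\phi$ vanishes on $c$ and is therefore constant on components. Lemma 4 with $\psi=\phi$ excludes traps, so the ray is exposed.

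**Example 1: rays do not detect facial exposedness.** Let $A=\{(0,0),(2,0),(0,2),(2,2),(1,1)\}$. No circuit has an even inner point, so all extreme rays are exposed. Take $M=\{(2,0)\}$, $\phi_\alpha=(\alpha_1-\alpha_2)^2$ and $u=1_A$. Then $X_1=E\setminus\{(0,2)\}$ and $X_2=M$. Hence
$$\operatorname{cone}\{x^2,(1-xy)^2\}$$
is a face that is not exposed. Condition (i) holds with the odd point $\beta=(1,1)$.

**Example 2: exposedness depends on the coefficients.** Let $A=\{0,2,4,6,8\}$, $M=\emptyset$, $\phi_\alpha=|\alpha-4|$ and $u=(1,1,1,a,a^2)$ with $a\ge1$. This gives the face
$$F_a=\operatorname{cone}\{(1-x^2)^2,\ x^4(a-x^2)^2\}.$$
For $a>1$ we have $T(u)=\Gamma$, so $F_a$ is exposed. For $a=1$ the circuit $(\{2,6\},4)$ forms a trap, so $F_1$ is not exposed. Thus the supports of the extreme rays of a face do not determine whether it is exposed.

This dependence is nongeneric. For fixed $(M,\Gamma)$, the vector $\log|u|$ ranges over a polyhedral cone, and $T(u)=\Gamma$ on its relative interior. There the combinatorial condition (i) alone decides exposedness.

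## 7. Proof of Theorem D

Put $P=\{p\in\mathbb N^n:|p|\le d\}$, so that $E=2P$ and $|E|=D$.

### Monomial rays

Let $M=\{\alpha\}$ and $\Gamma=\emptyset$. We claim that $W_i$ consists of the points $\beta\in\overline{X_i}$ whose smallest face in $\operatorname{conv}X_i$ contains $\alpha$.

This set contains $\alpha$ and obeys (P1), so it contains $W_i$. Conversely, let $\beta\ne\alpha$ belong to it. The polytope of representations of $\beta$ as a convex combination of $X_i$ has a point with positive $\alpha$-coordinate, hence a vertex with positive $\alpha$-coordinate. The support of that vertex is affinely independent. It gives a circuit $(S,\beta)$ with $\alpha\in S$, so $\beta\in W_i$.

Now let $\alpha=2p$, and give each $q\in P$ the extra coordinate $q_0=d-|q|$. Induction on $t$ gives
$$X_t=2\{q\in P:q_j\ge\min(t,p_j)\text{ for }0\le j\le n\}.$$
Indeed, for $t<\max_jp_j$ these inequalities define a full-dimensional lattice simplex. By the claim, the next step removes exactly the points on the facets that miss $p$, which are the facets with $p_j>t$. Hence $k=\max_jp_j$, proving (a).

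### Upper bounds

If $d=1$, no even point is an inner point, and each odd point is the inner point of exactly one circuit. So every circuit with inner point in $N$ belongs to $\Gamma$. This excludes (i) and (ii), and hence $\sigma(n,1)=1$.

In general, each of the $k$ layers contains a point of $E\setminus M$, and a layer containing a trap contains at least two. So $\operatorname{sd}(F)\le D-|M|$. If $M=\emptyset$, then $k=1$ and $\operatorname{sd}(F)\le2$. Since $D\ge3$ for $d\ge2$, we obtain $\sigma(n,d)\le D-1$.

### Lower bounds

**Lemma 6.** *Let $B_j=\{a_j,b_j\}$, for $0\le j\le m$, be disjoint subsets of $P$, where $a_j=b_j$ is allowed and $a_0=b_0$. Put $Y_j=B_0\cup\dots\cup B_j$. Suppose that:*

1. *$P\cap\operatorname{conv}Y_m=Y_m$;*
2. *for each $j$, the set $B_j$ is the set of maximizers on $Y_j$ of some linear function;*
3. *$a_j+b_j\in Y_{j-1}+Y_{j+1}$ for $0<j<m$.*

*Then $F=\operatorname{cone}\{x^{2a_0},\ (x^{a_j}-x^{b_j})^2:1\le j\le m\}$ is a face with $\operatorname{sd}(F)\ge m$.*

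*Proof.* By conditions 1 and 2, every $2Y_j$ is closed. Let $j\ge1$, and let $v$ be the indicator vector of $\{2a_j,a_j+b_j,2b_j\}$. By condition 2, the only possible circuit in $\overline{2Y_j}$ with inner point in the support of $v$ is $(2B_j,a_j+b_j)$. So by Lemma 1, $v$ exposes
$$C_{2Y_{j-1}}\oplus\mathbb R_+(x^{a_j}-x^{b_j})^2$$
in $C_{2Y_j}$. By induction, $F$ is a face of $C_{2Y_m}$, which is a face of $C$ by Section 6. By Lemma 3, a datum of $F$ has $M=\{2a_0\}$, and $(2B_j,a_j+b_j)\in\Gamma$ whenever $a_j\ne b_j$.

We claim that $X_i\supset2Y_{m-i}$ for $0\le i\le m$. This is clear for $i=0$. Assume it for some $i<m$. We show that $2B_j\subset W_i$ for all $j<m-i$, by induction on $j$.

The case $j=0$ holds because $2B_0=M$. For $j>0$, write $a_j+b_j=p+q$ with $p\in Y_{j-1}$ and $q\in Y_{j+1}$. Condition 2 gives $p\ne q$. So $(\{2p,2q\},p+q)$ is a circuit in $\overline{X_i}$, and $2p\in W_i$. Rule (P1) gives $a_j+b_j\in W_i$. Then $2B_j\subset W_i$, trivially if $a_j=b_j$ and by (P2) otherwise. This proves the claim.

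In particular $X_i\ne M$ for $i<m$. Hence $\operatorname{sd}(F)\ge k\ge m$. ∎

**First construction.** Let $Y=\{p\in P:p_2+\dots+p_n\le d-1\}$, which satisfies condition 1. Order $Y$ by $\ell(p)=\sum_i(d+1)^ip_i$. A *row* is a set of points of $Y$ with fixed $p_2,\dots,p_n$. Each row is an interval of this order and has at least two points.

Pair the last point of each row with the first point of the next row, if there is one. Leave all other points as singletons. List the resulting blocks in increasing order as $B_0,\dots,B_m$, with $\ell(a_j)\le\ell(b_j)$.

Then $a_{j+1}=b_j+e_1$ for all $j<m$. So $a_j+b_j=b_{j-1}+a_{j+1}$, which gives condition 3.

For a singleton, $\ell$ gives condition 2. For a pair we have $|a_j|=d>|b_j|$. Choose $\theta>0$ so that $\ell(p)+\theta|p|$ takes the same value at $a_j$ and $b_j$. This function is smaller at every earlier point, which gives condition 2.

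The points $b_0,\dots,b_{m-1}$ are exactly the points with $|p|\le d-1$. Therefore
$$\sigma(n,d)\ge m=\binom{n+d-1}{d-1}=\frac d{n+d}\,D.$$
This exceeds $D/5$ when $n<4d$.

**Second construction.** It remains to prove $\sigma(n,d)\ge D/21$ for $d\ge2$ and $n\ge4d$. Put
$$s=\lfloor n/(2d)\rfloor\ge2,\qquad Q=\{q\in\mathbb N^{n-s}:|q|\le d-1\},\qquad\rho=\lfloor|Q|/2\rfloor.$$
Order $Q$ as $q_1,q_2,\dots$ by a linear function $\ell$ that is injective on $Q$. For $1\le i\le s$ and $1\le t\le2\rho$, write $[i,t]=(e_i,q_t)\in P$, where $e_i\in\mathbb N^s$. These are all the lattice points of a product of two polytopes, so condition 1 holds.

List these points in $\rho$ rounds. In round $\nu$, choose an ordering $i_1,\dots,i_s$ of $\{1,\dots,s\}$ and list
$$[i_1,2\nu-1],\ [i_1,2\nu],\ [i_2,2\nu-1],\ [i_2,2\nu],\ \dots,\ [i_s,2\nu].$$
Choose the orderings so that the last index of each round is the second index of the next round. In the complete list, make the first and last entries singletons, and group the others into consecutive pairs. This gives blocks $B_0,\dots,B_m$ with $m=s\rho$.

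The two points of a pair have different first indices. Each point of $B_j$ has the largest second index among the points of $Y_j$ with the same first index. So adding a suitable linear function of the first $s$ coordinates to $\ell$ gives condition 2.

For condition 3, consider first a pair within a round:
$$[i_h,2\nu]+[i_{h+1},2\nu-1]=[i_h,2\nu-1]+[i_{h+1},2\nu].$$
The two points on the right immediately precede and follow the pair in the list. A pair joining two rounds satisfies
$$[i,2\nu]+[i',2\nu+1]=[i',2\nu]+[i,2\nu+1],$$
where $i$ ends round $\nu$ and $i'\ne i$ starts round $\nu+1$. The point $[i',2\nu]$ lies in an earlier block. The point $[i,2\nu+1]$ lies in the next block, because $i$ is the second index of round $\nu+1$.

Lemma 6 now gives $\sigma(n,d)\ge s\rho\ge s|Q|/3$, since $|Q|\ge2$. Moreover,
$$\frac{|Q|}{\binom{n+d-1}{d-1}}=\prod_{i=1}^{d-1}\Big(1-\frac s{n+i}\Big)\ge1-\frac{sd}n\ge\frac12 .$$
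Since $n<2d(s+1)$, we also have $\frac{sd}{n+d}>\frac s{2s+3}\ge\frac27$. Hence
$$\sigma(n,d)\ge\frac16\cdot\frac{sd}{n+d}\,D\ge\frac D{21}.$$
This completes the proof of Theorem D. ∎

We do not determine the exact value of $\sigma(n,d)$ for $n,d\ge2$.
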